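# Optimal Amplifiers of Natural Selection: Beyond the Drift Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Moran process on graphs, in which one mutant of fitness $r$ competes with $n-1$ residents of fitness $1$. In a well-mixed population, an advantage $r-1$ much smaller than $1/n$ is swamped by random drift. We determine how far population structure can move this barrier. For every $n$ and $r>1$, the supremum of the fixation probability over all weighted directed graphs is
$$\max\{0,\,1-\ell(r)/n\},\qquad\text{where } \ell(r)=\max\{0,\log_2(1/\ln r)\},$$
up to an additive error of $3/n$. This holds under both uniform and temperature initialization. The true barrier is therefore exponentially small. Every advantage $2^{-o(n)}$ can be made to fixate with probability tending to $1$, and for an advantage $2^{-\alpha n}$ with $0<\alpha<1$ the optimum tends to $1-\alpha$.

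The optimal structures are weighted stars in which each additional leaf doubles the strength of selection. With self-loops, the same mechanism works on grids and on all graphs of minimum degree at least three. Polynomially small advantages can be amplified with polynomial weights and in polynomial time. Finally, we classify all limiting fixation probabilities: the only constraints are monotonicity in $r$ and the bound above.

## 1 Introduction

*The Moran process.* The Moran process [15] describes the competition between selection and drift in a population of constant size $n$. A mutant of fitness $r=1+s$ appears among residents of fitness $1$, and individuals replace one another until one type remains. The chance that this type is the mutant one is the *fixation probability*. In a well-mixed population it equals $(1-r^{-1})/(1-r^{-n})$. For $|s|\ll 1/n$ this is $(1+o(1))/n$, as for a neutral mutant. The scale $1/n$, often called the *drift barrier*, is the classical limit on the differences that selection can detect [16].

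*The Moran process on graphs.* Lieberman, Hauert and Nowak [13] placed the individuals on the vertices of a weighted graph, whose edges determine where offspring go. The first mutant appears either at a uniformly random vertex (*uniform initialization*) or in proportion to the rate at which a vertex is replaced (*temperature initialization*).

*Amplifiers of selection.* A graph that raises the fixation probability of advantageous mutants is an *amplifier*. A family of graphs is a *strong amplifier* if this probability tends to $1$.

*Existing results.* Consider first unweighted graphs, uniform initialization and fixed $r>1$. Megastars have extinction probability $n^{-1/2}$ up to logarithmic factors [9], which is optimal among directed graphs [11]. Among undirected graphs the optimal order is $n^{-1/3}$ [10, 11]. The bounds proved for these undirected constructions lose their force once $s$ falls below $n^{-1/2}$.

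Pavlogiannis, Tkadlec, Chatterjee and Nowak [18] showed that strong amplification under temperature initialization requires both weights and self-loops. They also proved that every undirected graph with self-loops and diameter at most $n^{1-\epsilon}$ can be weighted to have extinction probability $O(n^{-\epsilon/3})$, for fixed $r>1$. Fast strong amplifiers were later constructed in [19]. To our knowledge, no structure was known to be strongly amplifying at or below the drift barrier, and the optimum over weighted graphs was not known as a function of $n$ and $r$.

*Our contributions.* We determine this optimum up to $O(1/n)$, uniformly in $r$.

1. Our negative results hold for arbitrary graphs. The main one says that, on average over the outcome of the process, at least $\min\{n,\ell(r)\}-3$ of the $n$ starting vertices lead to extinction.
2. Our positive results match this bound. Each halving of the advantage costs just one more vertex, so $n$ individuals can detect advantages that are exponentially small in $n$. The same construction realizes every monotone response to fitness that the bound allows.

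### 1.1 Other Related Work

Looping stars were introduced in [1]. The idea of using self-loops to create a fast hub with slow surroundings is taken from [18]. The first-order effect of weak selection on weighted graphs was studied in [4]. Graphs that switch between amplification and suppression as $r$ varies were found in [2].

The closest idea from another field is due to Owen and Horowitz [17]. They used the Markov chain tree theorem to bound the sensitivity of a kinetic scheme by its number of states, and Lemma 1 is a form of their bound. They also showed that $n$ binding sites can have sensitivity exponential in $n$, by a mechanism they call *nested hysteresis*. Our doubling construction is an analogue of that mechanism. In their setting the transition rates can be chosen freely for every configuration, whereas in the Moran process an offspring can only copy one parent. Counting states also gives no useful bound once $n$ is much larger than $\ell(r)$, so Theorem 3 needs a different argument.

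Lemma 2 adapts a correlation inequality of Arratia [5]. Lemma 6 uses the potential function method of [6]. The neutral case of Theorem 2 appears in [3].

## 2 Organization

Section 3 describes the model and the results. Section 4 fixes notation and recalls standard tools. Section 5 proves the negative results and Section 6 the positive ones.

## 3 Model and Summary of Results

### 3.1 Model

*Graphs.* A graph $G=(V,W)$ has $n\ge2$ vertices and a stochastic weight matrix $W$. Its edges are the pairs with $W[u,v]>0$. Self-loops are allowed, and $G$ is always strongly connected. The graph is *unweighted* if every row of $W$ is uniform on its support. A *looping star* is a star with a self-loop at every vertex and arbitrary weights.

*The process.* In each step a vertex $u$ is selected with probability proportional to its fitness, and its type is copied to $v$ with probability $W[u,v]$. We write $\rho(G,r,S)$ for the fixation probability when the initial set of mutants is $S$. We omit $G$ when it is clear, and write $u$ for $\{u\}$.

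*Initialization.* The temperature of $u$ is $\mathsf T(u)=\sum_vW[v,u]$. The two initializations give
$$\rho(G,r,\mathsf U)=\frac1n\sum_u\rho(G,r,u),\qquad \rho(G,r,\mathsf T)=\frac1n\sum_u\mathsf T(u)\rho(G,r,u).$$
Throughout, $Z$ stands for either of $\mathsf U,\mathsf T$. Let $\rho^*(n,r,Z)$ be the supremum of $\rho(G,r,Z)$ over all graphs with $n$ vertices. A family $(G_n)$ *strongly amplifies* a sequence $r_n>1$ if $\rho(G_n,r_n,Z)\to1$. We write $\lg$ for $\log_2$, and $\ell(r)=\max\{0,\lg(1/\ln r)\}$.

*Open questions.* The existing results leave the following questions.

1. How large can the fixation probability be, for given $n$ and $r$?
2. How small an advantage can be strongly amplified, and on which graphs?
3. What weights and how much time does this take?
4. Which functions of $r$ are limits of fixation probabilities?

### 3.2 Results

Theorems 3 and 5 together answer Question 1.

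**Main Theorem.** *For all $n\ge2$, $r>1$ and $Z\in\{\mathsf U,\mathsf T\}$,*
$$\Big|\rho^*(n,r,Z)-\max\Big\{0,\,1-\frac{\ell(r)}n\Big\}\Big|\le\frac3n .$$

**Corollary 1.** *Some family strongly amplifies $(r_n)$ if and only if $\ell(r_n)=o(n)$. For every $\alpha>0$ we have $\rho^*(n,1+2^{-\alpha n},Z)\to\max\{0,1-\alpha\}$.*

*Negative results.*

1. Replacing fitness $1/r$ by $r>1$ multiplies a fixation probability by at most $r^{2^n-2}$ (Theorem 1).
2. For advantageous mutants, temperature initialization is never better than uniform initialization (Theorem 2).
3. The upper bound of the Main Theorem holds (Theorem 3).
4. Strong amplification of an advantage $s$ requires some weight of order at most $s$ (Theorem 4).

*Positive results.*

1. Looping stars attain the lower bound of the Main Theorem (Theorem 5).
2. The factor $r^{2^n-2}$ is exactly optimal; the well-mixed value is $r^{n-1}$. The fixation probability of a disadvantageous mutant can be doubly exponentially small in $n$ (Theorem 6).
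3. Graphs with self-loops and a spanning tree with $\Omega(n)$ leaves can be weighted to strongly amplify any advantage $2^{-o(n)}$ (Theorem 7 and Corollary 2).
4. Weights and time polynomial in $n/s$ suffice for a nearly optimal amplifier (Theorem 8).
5. The limiting fixation probabilities are exactly the monotone functions that respect the Main Theorem (Theorem 9).

*Significance of the results.* For strong amplification, the barrier $1/n$ is real on unweighted graphs, but it is not a consequence of the population size alone. The table summarizes the answers to Questions 2 and 3.

| Class of graphs | Strong amplification of $r=1+s$ |
|---|---|
| Unweighted | Impossible if $s=o(1/n)$ |
| Weights at least $n^{-O(1)}$ | Possible if $s\ge n^{-O(1)}$; impossible if $s=n^{-\omega(1)}$ |
| Arbitrary weights | Possible if and only if $s\ge2^{-o(n)}$ |

## 4 Preliminaries: Formal Notation

### 4.1 Rates and Arrows

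Put $w(u,v)=W[u,v]$ for $u\ne v$. We run the process in continuous time: $u$ copies its type to $v$ at rate $w(u,v)$ times its fitness. This does not change fixation probabilities. The description makes sense for any strongly connected system of nonnegative *rates* $w$. Exchanging the two types gives
$$\rho(1/r,S)=1-\rho(r,V\setminus S).\tag{1}$$

For $r=1+s\ge1$ we use the standard graphical representation [14]. For each pair $u\ne v$, *neutral arrows* from $u$ to $v$ occur at rate $w(u,v)$, and *selective arrows* at rate $s\,w(u,v)$. At a neutral arrow, $v$ takes the type of $u$. At a selective arrow, $v$ becomes mutant if $u$ is mutant. Let $X_t$ be the set of mutants at time $t$.

This coupling, together with (1), shows that $\rho(r,S)$ is nondecreasing in $S$ and in $r>0$ (see also [7]). The neutral fixation probabilities $\pi_u=\rho(1,u)$ sum to $1$.

### 4.2 The Dual Process

Reading the arrows backwards in time gives a process $D_t$ of nonempty sets. If $v\in D$, a neutral arrow from $u$ to $v$ changes $D$ to $(D\setminus\{v\})\cup\{u\}$, and a selective arrow changes it to $D\cup\{u\}$. Start $D$ from $V$ at time $t$ and run it back to time $0$. By induction on the arrows, $X_t\neq\emptyset$ exactly when the resulting set meets $X_0$.

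For $r>1$ the dual is irreducible on nonempty sets. It can grow to $V$, and it can move from $V$ to any set $B$ by pushing the other elements along shortest paths to $B$, farthest first. Let $\nu$ be its stationary distribution. Letting $t\to\infty$ gives $\rho(r,S)=\nu\{D:D\cap S\neq\emptyset\}$. In particular, by (1),
$$\rho(r,u)=\nu\{D:u\in D\},\qquad \rho(1/r,u)=\nu(\{u\}).\tag{2}$$

## 5 Negative Results

We begin with a technical lemma. Consider a finite Markov chain with transition rates $Q$. Let $I$ be a set of states, from each of which the complement of $I$ can be reached. For $i\in I$, let $P(i,j)$ be the probability that the first state outside $I$ visited from $i$ is $j$.

A *forest* chooses one outgoing transition at each state of $I$ without creating a cycle. Its weight is the product of the chosen rates. The forest formula [8, Ch. 6, Lemma 3.3] states that $P(i,j)=F(i,j)/F$. Here $F$ is the total weight of all forests, and $F(i,j)$ is the total weight of those in which the path from $i$ ends at $j$.

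**Lemma 1.** *Let a second chain have transition rates $Q'$ with $Q\le Q'\le rQ$. There is $c>0$ such that, for all $i\in I$ and $j\notin I$,*
$$c\,P(i,j)\le P'(i,j)\le c\,r^{|I|}P(i,j).$$

*Proof.* Every forest has $|I|$ transitions, so $F(i,j)\le F'(i,j)\le r^{|I|}F(i,j)$. Take $c=F/F'$. ∎

### 5.1 Negative Result 1

**Theorem 1.** *For every graph, every $r\ge1$ and every $S$, we have $\rho(r,S)\le r^{2^n-2}\rho(1/r,S)$.*

*Proof.* We may assume $S\neq\emptyset,V$. Apply Lemma 1 to the processes with fitness $1$ and $r$, where $I$ consists of the $2^n-2$ sets other than $\emptyset$ and $V$. It gives $\rho(r,S)\le c\,r^{2^n-2}\rho(1,S)$. By (1) it also gives $\rho(1/r,S)=P'(V\setminus S,\emptyset)\ge c\,\rho(1,S)$. ∎

### 5.2 Negative Result 2

**Theorem 2.** *For every graph and every $r\ge1$, we have $\rho(G,r,\mathsf T)\le\rho(G,r,\mathsf U)$.*

*Proof.* By continuity we may assume $s=r-1>0$. Let $Q$ be the transition rates of the dual, and put $g(A)=\nu(A)s^{-|A|}$. Stationarity and the inequality $\ln x\le x-1$ give
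$$0=\sum_{A\ne B}\nu(A)Q(A,B)\ln\frac{g(B)}{g(A)}\le\sum_{A\ne B}Q(A,B)\big(\nu(B)s^{|A|-|B|}-\nu(A)\big).$$

Fix $u\ne v$ and $C\subseteq V\setminus\{u,v\}$, and write $Cu$ for $C\cup\{u\}$, and so on. Arrows from $u$ to $v$ cause the transitions $Cv\to Cu$, $Cv\to Cuv$ and $Cuv\to Cu$. Their rates are $w(u,v)$ times $1$, $s$ and $1$. They contribute to the last sum $w(u,v)$ times
$$[\nu(Cu)-\nu(Cv)]+[\nu(Cuv)-s\nu(Cv)]+[s\nu(Cu)-\nu(Cuv)]=r[\nu(Cu)-\nu(Cv)].$$
Summing over $C$ and using (2), we obtain
$$0\le\sum_{u,v}W[u,v]\big(\rho(r,u)-\rho(r,v)\big)=n\rho(G,r,\mathsf U)-n\rho(G,r,\mathsf T).\qquad∎$$

### 5.3 Negative Result 3

**Theorem 3.** *For every graph and every $r>1$,*
$$\rho(G,r,Z)\le\max\{0,1-\ell(r)/n\}+3/n .$$

*Outline of the proof.* We compare the process with a neutral one that is stopped at a tunable rate. If only $m$ vertices are likely to die out in the stopped process, then effectively only $2^m$ configurations matter at any one time. Lemma 1 then shows that an advantage much smaller than $2^{-m}$ cannot rescue these vertices.

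Fix $\kappa>0$, and send the process to a cemetery state $\dagger$ at rate $\kappa|X_t|$. For the neutral process started at $S$, let
$$\varphi(S)=\mathbb E_S\exp\Big(-\kappa\int_0^\infty|X_t|\,dt\Big)$$
be the probability of reaching $\emptyset$ before $\dagger$. Then $\varphi(\emptyset)=1$, $\varphi(V)=\varphi(\dagger)=0$, and $0<\varphi(S)<1$ for all other $S$. The function $\varphi$ is nonincreasing in $S$. It satisfies $\mathcal L\varphi(S)=\kappa|S|\varphi(S)$, where $\mathcal L$ is the generator of the neutral process without the cemetery.

**Lemma 2.** *If $A$ and $B$ are disjoint, then $\varphi(A\cup B)\le\varphi(A)\varphi(B)$.*

*Proof.* Run neutral processes $A_t$ and $B_t$ from $A$ and $B$ with the same arrows. They stay disjoint, and their union is the process started from $A\cup B$.

An arrow that changes both sets moves a vertex from one to the other. The product of the resulting increments of $\varphi(A_t)$ and $\varphi(B_t)$ is therefore at most $0$. By the product rule for the generator,
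$$\exp\Big(-\kappa\int_0^t(|A_\tau|+|B_\tau|)\,d\tau\Big)\,\varphi(A_t)\varphi(B_t)$$
is a bounded supermartingale. Its limit has expectation $\varphi(A\cup B)$. ∎

**Lemma 3.** *Let $0<\gamma<1$, and let $m(\gamma)$ be the number of vertices $v$ with $\varphi(v)>\gamma$. If*
$$r^{2^{m(\gamma)}}(1+\gamma+\gamma^2)\le3,\tag{3}$$
*then $1-\rho(r,S)\ge\varphi(S)^3$ for all $S$.*

*Proof.* Let $K=\{v:\varphi(v)>\gamma\}$ and $R=r^{2^{|K|}}$. Fix $S\ne\emptyset,V$, and define
$$I=\{A\subseteq V:\ A\setminus K=S\setminus K,\ \ \gamma\varphi(S)<\varphi(A)\le\varphi(S)\}.$$
Then $S\in I$, $\emptyset\notin I$ and $|I|\le2^{|K|}$. Start the process at $S$, with the cemetery. Let $X_*$ be its first state outside $I$, and put $Y=\varphi(X_*)/\varphi(S)$.

We claim that $Y>1$ or $Y\le\gamma$. This is clear if $X_*=\dagger$, or if the last transition changes a vertex of $K$. Suppose instead that it changes a vertex $v\notin K$, starting from $A\in I$. By Lemma 2:

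- If $v$ is added, then $\varphi(X_*)\le\gamma\varphi(A)\le\gamma\varphi(S)$.
- If $v$ is removed, then $\varphi(X_*)\ge\varphi(A)/\gamma>\varphi(S)$.

This proves the claim.

Write $\mathbb E_1$ and $\mathbb E_r$ for expectations at fitness $1$ and $r$. The strong Markov property gives $\mathbb E_1Y=1$, so $\mathbb E_1(Y-1)_+=\mathbb E_1(1-Y)_+$. By the claim,
$$Y^3-1\ge3(Y-1)_+-(1+\gamma+\gamma^2)(1-Y)_+ .$$
Every transition rate at fitness $r$ is between $1$ and $r$ times its neutral value. Hence Lemma 1 and (3) give
$$\mathbb E_r(Y^3-1)\ge c\,\big[3-R(1+\gamma+\gamma^2)\big]\,\mathbb E_1(Y-1)_+\ge0 .$$
That is, $\varphi(S)^3\le\mathbb E_r\,\varphi(X_*)^3$.

Let $\psi(S)$ be the probability of reaching $\emptyset$ before $\dagger$ at fitness $r$. Then $\psi(S)\le1-\rho(r,S)$ and $\psi(S)=\mathbb E_r\psi(X_*)$. The function $\varphi^3-\psi$ vanishes at $\emptyset$, $V$ and $\dagger$. Suppose it has a positive maximum $\Delta$, and take $S$ to be a maximizer. Then
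$$\Delta\le\mathbb E_r(\varphi^3-\psi)(X_*)\le\Delta\cdot\mathbb P_r[X_*\ne\dagger]<\Delta,$$
a contradiction. Thus $\psi\ge\varphi^3$. ∎

*Proof of Theorem 3.* Let $L=\sum_v(1-\rho(r,v))\ge0$. By Theorem 2 it suffices to show that $L\ge\min\{n,\ell(r)\}-3$. Suppose not. Then $\ell(r)>3$, so $\ell(r)=\lg(1/\ln r)$.

The sum $\Sigma(\kappa)=\sum_v\varphi(v)^3$ is continuous in $\kappa$. It tends to $0$ as $\kappa\to\infty$, and to $\sum_v(1-\pi_v)^3\ge n-3$ as $\kappa\to0$. We can therefore choose $\kappa$ with
$$L<\Sigma(\kappa)<\ell(r)-3 .$$
The conclusion of Lemma 3 fails for this $\kappa$, so (3) fails for every $\gamma\in(0,1)$. Hence
$$2^{m(\gamma)}\ln r>\ln\frac3{1+\gamma+\gamma^2}\ge\frac{(1-\gamma)(2+\gamma)}3\ge(1-\gamma)\gamma^{1/3},$$
where we used $\ln x\ge1-1/x$ and the AM–GM inequality. Taking logarithms and integrating,
$$\Sigma(\kappa)=\int_0^13\gamma^2m(\gamma)\,d\gamma\ge\ell(r)+\int_0^13\gamma^2\lg\big((1-\gamma)\gamma^{1/3}\big)\,d\gamma=\ell(r)-\frac{11/6+1/9}{\ln2}.$$
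The last fraction is less than $2.81$, which contradicts the choice of $\kappa$. ∎

### 5.4 Negative Result 4

**Theorem 4.** *If every positive entry of $W$ is at least $\omega$, then $\rho(G,1+s,Z)\le\frac12+\sqrt{s/\omega}$ for all $s>0$. For unweighted graphs one may take $\omega=1/n$.*

*Proof.* Give the vertices distinct labels, and copy labels along the neutral arrows. Let $N_t$ be the number of labels present at time $t$. At least $2N_t-n$ labels occupy a single vertex, and each such label disappears at rate at least $\omega$. Thus $\frac d{dt}\mathbb EN_t\le-\omega(2\mathbb EN_t-n)$, which gives
$$\frac{\mathbb EN_t}n\le\frac{1+e^{-2\omega t}}2\le\frac12+\frac1{4\omega t}.$$

The mutant process started at $v$ coincides with the set labelled $v$ until a selective arrow starts in that set. Each selective arrow starts in exactly one such set, and at most $snt$ of them are expected by time $t$. Hence $\rho(G,1+s,\mathsf U)\le\mathbb EN_t/n+st$. Take $t=1/(2\sqrt{s\omega})$ and apply Theorem 2. ∎

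## 6 Positive Results

### 6.1 From Rates to Graphs

Any system of rates can be turned into a graph. Multiply all rates by a small constant, and give each self-loop the weight that is missing from its row. The probabilities $\rho(r,S)$ do not change, and all temperatures tend to $1$ as the constant tends to $0$. It therefore suffices to construct rates and to analyze uniform initialization.

Our rates are supported on trees. The resulting matrices $W$ are thus reversible, so they arise from symmetric edge weights, as in [18].

### 6.2 Weight Assignment

We add vertices one at a time, each much slower than all earlier ones. Let $H$ be a system of rates, possibly a single vertex, in which case $\rho(H,r,\cdot)=1$. To *attach* a new vertex $v$ at $c\in H$ with *ratio* $\theta$ and *speed* $\lambda$ means to set
$$w(v,c)=\lambda,\qquad w(c,v)=\lambda\theta .$$

**Lemma 4.** *Fix $r>0$, and put*
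$$a=r\rho(H,r,c),\qquad b=\rho(H,1/r,c),\qquad p=\frac{r\theta}{r\theta+b},\qquad q=\frac a{a+\theta}.$$
*As $\lambda\to0$, the fixation probability from $u\in H$ tends to $p\,\rho(H,r,u)$, and that from $v$ tends to $q$. Replacing $r$ by $1/r$ replaces $(p,q)$ by $(1-q,1-p)$.*

*Proof.* From any configuration, $H$ becomes homogeneous before the new edge is used, except with probability $O(\lambda)$.

Let $P$ be the fixation probability when $H$ is mutant and $v$ is resident. With probability $r\theta/(r\theta+1)$, the next change converts $v$. Otherwise a resident is placed on $c$, and it takes over $H$ with probability $b+O(\lambda)$. Hence
$$P=\frac{r\theta+(1-b)P}{r\theta+1}+O(\lambda),$$
so $P\to p$. A mutant at $u\in H$ reaches this configuration with probability $\rho(H,r,u)+O(\lambda)$, which gives the first claim.

In the same way, the fixation probability $P_v$ from $v$ satisfies
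$$P_v=\frac{a+(r-a)P_v}{r+\theta}+O(\lambda),$$
so $P_v\to q$. Finally, replacing $r$ by $1/r$ replaces $(a,b)$ by $(b/r,a/r)$. ∎

*Limit values.* Consider a sequence of attachments with prescribed ratios. Define *limit values* $\hat\rho(r,u)$ by applying the formulas of Lemma 4 successively, computing $a$ and $b$ from the limit values of the previous stage. By induction and continuity:

> (★) For every finite set of fitness values and every tolerance, the speeds can be chosen so that all fixation probabilities at these fitness values are within the tolerance of their limit values.

For the induction, first close the set under $r\mapsto1/r$. In particular, limit values are nondecreasing in $r$, and they sum to $1$ at $r=1$.

*Nested stars.* Given $\varepsilon_1,\dots,\varepsilon_{n-1}>0$, start from a single vertex $0$. Attach the leaves $j=1,\dots,n-1$ at $0$, in this order, with ratios $\theta_j=\varepsilon_1\cdots\varepsilon_j$. Define $\theta_0=1$, $x_0=r$, $y_0=1/r$, and
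$$x_j=\frac{x_{j-1}}{\varepsilon_j+y_{j-1}},\qquad y_j=\frac{y_{j-1}}{\varepsilon_j+x_{j-1}}.\tag{4}$$

**Lemma 5.** *After $j$ attachments, $a=\theta_jx_j$ and $b=r\theta_jy_j$. The final limit values are $\hat\rho(r,j)=q_j\prod_{i>j}p_i$, where $q_0=1$ and*
$$p_j=\frac{\varepsilon_j}{\varepsilon_j+y_{j-1}},\qquad q_j=\frac{x_{j-1}}{\varepsilon_j+x_{j-1}}.$$
*Moreover, $x_j$ is nondecreasing and $y_j$ is nonincreasing in $r$.*

*Proof.* Initially $a=r$ and $b=1$. Substituting $a=\theta_{j-1}x_{j-1}$, $b=r\theta_{j-1}y_{j-1}$ and $\theta=\theta_j$ into Lemma 4 gives $p_j$ and $q_j$. The attachment multiplies $a$ by $p_j$ and $b$ by $1-q_j$, which gives (4). Monotonicity follows from (4) by induction. ∎

*Crux of the construction.* As $\varepsilon_j\to0$, recursion (4) becomes $(x,y)\mapsto(x/y,\,y/x)$. Therefore
$$(x_k,y_k)\to\big(r^{2^k},\,r^{-2^k}\big)\qquad\text{as }\varepsilon_1,\dots,\varepsilon_k\to0.\tag{5}$$
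The reason is that an invader must first capture the faster part of the star, and must then hold it against the new leaf until that leaf is converted. Both contests take place in the same faster part, so its bias is used twice.

### 6.3 Main Positive Result

**Theorem 5.** *For all $n\ge2$ and $r>1$ there is a looping star $G$ with $\rho(G,r,Z)\ge1-(\ell(r)+3)/n$ for both initializations.*

*Proof.* Let $k=\lceil\ell(r)\rceil$, so that $r^{2^k}\ge e$. We may assume $k\le n-1$, since otherwise the bound is trivial. By (5), choose $\varepsilon_1,\dots,\varepsilon_k$ so that $x_k\ge2.7$ and $y_k\le3/8$. Put $\varepsilon_j=1/3$ for $j>k$.

Then (4) gives $x_{k+1}\ge3.8$ and $y_{k+1}\le1/8$. By induction, for $d\ge1$,
$$x_{k+d}\ge3.8\cdot2^{d-1},\qquad y_{k+d}\le\tfrac18\,4^{-(d-1)}.$$
For $j>k$ we have $1-q_j\le1/(3x_{j-1})$ and $1-p_j\le3y_{j-1}$. Lemma 5 and the union bound give
$$\sum_{j>k}\big(1-\hat\rho(r,j)\big)\le\sum_{d\ge0}\frac1{3x_{k+d}}+\sum_{d\ge1}3d\,y_{k+d}\le\frac13\Big(\frac1{2.7}+\frac2{3.8}\Big)+\frac23<1 .$$
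The vertices $0,\dots,k$ contribute at most $k+1$. The total is less than $k+2<\ell(r)+3$. Now apply (★) and Section 6.1. ∎

Theorems 3 and 5 prove the Main Theorem.

**Theorem 6.** *For all $n\ge2$ and $r>1$, with $G$ ranging over graphs with $n$ vertices,*
$$\sup_{G,u}\frac{\rho(G,r,u)}{\rho(G,1/r,u)}=r^{2^n-2}\qquad\text{and}\qquad\frac{r^{-2^n}}n\le\inf_G\rho(G,1/r,\mathsf U)\le\frac{2r^{-2^{n-2}}}n .$$

*Proof.* Theorem 1 gives the upper bound on the supremum. It also gives the lower bound on the infimum, because $\rho(G,r,\mathsf U)\ge1/n$.

In a nested star, Lemma 5 gives $\hat\rho(r,0)/\hat\rho(1/r,0)=x_{n-1}/(r^2y_{n-1})$. By (5) this tends to $r^{2^n-2}$.

For the last bound, take $\varepsilon_{n-1}=1$ and let the other $\varepsilon_j$ tend to $0$. Before the last attachment, the limit values at fitness $1/r$ sum to at most $1$. By Lemma 4, afterwards they sum to at most $(1-q_{n-1})+(1-p_{n-1})$, evaluated at $r$. This tends to $2/(1+r^{2^{n-2}})$. In both cases we finish with (★). ∎

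### 6.4 Other Underlying Graphs

As in [18], we allow edges of the given graph to receive weight zero. By continuity, sufficiently small positive weights would also do.

**Theorem 7.** *Let $r>1$, and let $G$ be a connected undirected graph with $n$ vertices and a self-loop at every vertex. Suppose $G$ contains a tree with $m$ vertices and at least $\ell(r)+2\lg n+4$ leaves. Then $G$ has symmetric weights with $\rho(G,r,Z)\ge1-(m+2)/n$.*

*Proof.* Put $k=\lceil\ell(r)+2\lg n\rceil+2$ and $R=r^{2^k}/2$. Since $2^k\ln r\ge4n^2$ and $n\ge3$, we have $R\ge(2n^2)^{n+2}$.

*The hub.* Remove $k+1$ leaves from the tree, and give the edges of the remaining tree $C$ rate $1$ in both directions. By the isothermal theorem [13], all vertices of $C$ have the same fixation probability. Now attach the removed leaves at their neighbors. Each attachment multiplies the values of all vertices of $C$ by the same factor. So the induction of Lemma 5 applies with $\theta_0=1/|C|$, $\theta_j=\theta_0\varepsilon_1\cdots\varepsilon_j$, and initial values $x_0\ge r$ and $y_0\le1/r$.

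Choose $\varepsilon_1,\dots,\varepsilon_k$ so small that $x_k\ge R$ and $y_k\le1/R$. Put $\varepsilon_{k+1}=1$, so that $p_{k+1},q_{k+1}\ge R/(R+1)$.

Let $\Gamma(u)=\hat\rho(r,u)/\hat\rho(1/r,u)\ge1$. By Lemma 4, an attachment gives the new vertex the value $\Gamma=q/(1-p)$. It multiplies all old values by $p/(1-q)$, which is at least $1$ because $ra\ge b$. Hence $\Gamma\ge R$ on the whole tree.

*The other vertices.* Attach the remaining vertices one by one, each at a neighbor $c$ that is already present, with ratio $\theta=a/n^2$. Then $1-q\le n^{-2}$ and $1-p\le n^2/\Gamma(c)$. The new vertex has $\Gamma\ge\Gamma(c)/(2n^2)$.

Thus $\Gamma\ge R/(2n^2)^n\ge n^4$ throughout, and $1-p\le n^{-2}$ at each of these attachments. Every vertex outside the tree ends with limit value at least $1-1/n$. Apply (★) and Section 6.1. ∎

**Corollary 2.** *Let $\ell(r_n)=o(n)$. Every family of undirected graphs with self-loops and with spanning trees having $\Omega(n)$ leaves can be weighted to strongly amplify $(r_n)$.*

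This covers square grids. It also covers all connected graphs of minimum degree at least three (not counting loops), since these have spanning trees with at least $n/4$ leaves [12].

*Proof.* Suppose the spanning tree has $\beta n$ leaves, and put $d=\lceil(\ell(r_n)+2\lg n+4)/\beta\rceil=o(n)$. Root the tree. Repeatedly take a lowest vertex with at least $d$ edges below it, and cut off some of its branches with between $d$ and $2d$ edges in total. Add the remainder to the last piece.

This yields at most $n/d$ subtrees, each with at most $3d$ edges. One of them has at least $\beta d$ leaves, and Theorem 7 applies to it. ∎

### 6.5 Polynomial Weights and Time

The preceding proofs do not control the speeds. We now show that a constant separation between consecutive leaves is enough.

**Theorem 8.** *For every $\eta>0$ there is a constant $C$ with the following property. For all $n\ge2$ and $0<s\le1$ there is an explicit looping star, with all weights at least $(s/n)^C$, such that for every $r\ge1+s$*
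$$\rho(G,r,Z)\ge1-\frac{(1+\eta)\lg(1/s)+C\lg n}{n},$$
*and the expected number of steps until absorption is at most $(n/s)^C$.*

**Lemma 6.** *On a star with at most $n$ vertices and rates in $[\omega,1]$, the expected absorption time for $r\ge1$ is at most $n^2\omega^{-5}$. If the rates are the off-diagonal weights of a graph, the expected number of discrete steps is at most $n^3\omega^{-5}$.*

*Proof.* Let $\pi$ be the probability vector with $\pi_vw(u,v)=\pi_uw(v,u)$ for all $u,v$. Its entries are at least $\omega^2/n$. Put $\Phi=\sum_{v\in X_t}\pi_v$.

An edge between a mutant $u$ and a resident $v$ contributes $(r-1)w(u,v)\pi_v\ge0$ to the drift of $\Phi$. (So for $r=1$ the process $\Phi$ is a martingale, and $\pi$ is the vector of neutral fixation probabilities.) Before absorption, $\Phi^2\in[0,1]$ therefore has drift at least $\omega(\omega^2/n)^2$. In discrete time, a given mutant reproduces with probability at least $1/n$, which costs one more factor $n$. Optional stopping gives both bounds. ∎

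For $0<\delta\le1/6$ and $h\ge2$, let $H$ be the star with center $0$, leaves $1,\dots,h$, and rates
$$w(j,0)=\lambda_j=\delta^j,\qquad w(0,j)=\mu_j=\delta^{2j}.$$

**Lemma 7.** *For $r=1+s>1$, the numbers $a=r\rho(H,r,0)$ and $b=\rho(H,1/r,0)$ satisfy*
$$a\ge\frac{\delta^h}2,\qquad b\le\frac{4\delta^{h-1}}{s(2-3\delta)^{h-1}} .$$

*Proof.* We have $\pi_j=\delta^{-j}\pi_0$, so $a\ge\pi_0\ge\delta^h/2$.

Let $D'$ be the dual process modified to ignore selective arrows whenever it has two elements. Start $D'$ and $D$ from $\{0\}$ with the same arrows. Then $\emptyset\ne D'\subseteq D$ at all times. Every state of $D'$ leads to $\{0\}$, so $D'$ has a unique stationary distribution. Let $z$, $m_j$ and $m_{ij}$ be the stationary probabilities of $\{0\}$, $\{0,j\}$ and $\{i,j\}$, where $i\ne j$ are leaves. By (2), $b\le z$.

The balance equations give
$$(\mu_i+\mu_j)m_{ij}=\lambda_im_j+\lambda_jm_i,\qquad\Big(\mu_j+\sum_i\lambda_i\Big)m_j\ge s\lambda_jz+\sum_{i\ne j}\mu_im_{ij}.\tag{6}$$
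Eliminating $m_{ij}$ and dividing by $\lambda_j$, we get
$$m_j\Big[1+\frac{\mu_j}{\lambda_j}+\sum_{i\ne j}\frac{\lambda_i\mu_j}{\lambda_j(\mu_i+\mu_j)}\Big]\ge sz+\sum_{i\ne j}\frac{\mu_i}{\mu_i+\mu_j}\,m_i .$$

The $i$-th summand in the bracket is at most $\delta^{|i-j|}$, and $\mu_j/\lambda_j=\delta^j$. So the bracket is at most $(1+\delta)/(1-\delta)$. On the right, the coefficient of $m_i$ for $i<j$ is at least $1/(1+\delta^2)$. Hence
$$m_j\ge(1-3\delta)\Big(sz+\sum_{i<j}m_i\Big).$$
By induction, $m_h\ge\frac12(2-3\delta)^{h-1}sz$. The first equation in (6) gives $\lambda_{h-1}m_h\le2\mu_{h-1}$, that is, $m_h\le2\delta^{h-1}$. Combining the two bounds proves the claim. ∎

*Proof of Theorem 8.* By monotonicity, it suffices to bound the fixation probability at $r=1+s\le2$. Fix $\delta\le1/6$ with $\lg(2-3\delta)\ge1/(1+\eta)$. Let $h\ge2$ be the least integer with $s(2-3\delta)^{h-1}\ge4n^3/\delta$. Then
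$$h\le(1+\eta)\lg(1/s)+O_\eta(\lg n),$$
and Lemma 7 gives $b\le\delta^h/n^3$. If $h+1\ge n$, the probability bound is trivial for large $C$, and the star with all rates $n^{-2}$ suffices.

Otherwise, attach $n-h-1$ *outer* leaves at the center of $H$, all with the same ratio $\theta$ and speed $\lambda$, where
$$\theta=\delta^h/n,\qquad\lambda=\theta/(n^3\tau),\qquad\tau=n^2\delta^{-10h}.$$
By Lemma 6, $\tau$ bounds the expected absorption time of $H$. Start with a mutant at an outer leaf $v$.

Consider first an idealized process in which the outer edges are suspended whenever $H$ is heterogeneous. Call such a period an *excursion*.

- *Stage 1.* Measured outside excursions, the mutants capture $H$ at rate $\lambda a$, while $v$ is replaced at rate $\lambda\theta$. This stage fails with probability at most $\theta/a\le2/n$. It contains at most $r/\theta$ excursions in expectation.
- *Stage 2.* Suppose $H$ is mutant and $i\ge1$ outer leaves are resident. Then $H$ is lost at rate $i\lambda b$, and a leaf is converted at rate $ir\lambda\theta$. So $H$ is lost before fixation with probability at most $nb/\theta\le1/n$. Each conversion takes at most $1/\theta$ excursions in expectation.

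Stop at fixation or at the first failure. The expected total length of the excursions is then at most $2n\tau/\theta$. Outer edges are used at total rate at most $4n\lambda$. Hence the real and idealized processes can be coupled to agree, except with probability at most $8n^2\lambda\tau/\theta=8/n$. We conclude that $\rho(r,v)\ge1-11/n$.

Multiply all rates by $n^{-2}$ and add self-loops. Every temperature is at least $1-1/n$, so $\rho(G,r,Z)\ge1-(h+13)/n$. All weights are at least $(s/n)^{O_\eta(1)}$, and Lemma 6 bounds the number of steps for every $r\ge1$. ∎

### 6.6 All Limiting Fixation Probabilities

We answer Question 4 for constant and for exponentially small advantages at the same time.

**Theorem 9.** *Let $f:(1,\infty)\to[0,1]$ and $g:(0,1)\to[0,1]$. There is a family $(G_n)$ with*
$$\rho(G_n,r,Z)\to f(r)\ \text{ for all }r>1,\qquad\rho(G_n,1+2^{-\alpha n},Z)\to g(\alpha)\ \text{ for all }\alpha\in(0,1)$$
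*if and only if $f$ is nondecreasing, $g$ is nonincreasing, $\sup g\le\inf f$, and $g(\alpha)\le1-\alpha$ for all $\alpha$. In that case, one family of looping stars works for both initializations.*

For example, $f\equiv1$ and $g(\alpha)=1-\alpha$ give a single family that is optimal at all these scales. A step function $f$ gives a filter, which fixes exactly the mutants above a prescribed fitness. Other choices of $f$ alternate between amplification and suppression infinitely often.

The proof gives each leaf its own fitness threshold.

**Lemma 8.** *Let $\sigma_0\ge\dots\ge\sigma_{n-1}\ge0$ and $t_j=\sigma_j+4n2^{-j}$. Consider the nested star with $\varepsilon_{j+1}=\exp(n-2^jt_j)$. Uniformly in $t\ge0$,*
$$\sum_j\hat\rho(e^t,j)=|\{j:t_j\le t\}|+O(1).$$

*Proof.* Let $r=e^t$ and $\zeta=e^{1-n}$. Note that $2^j(t_j-t_{j+1})\ge2n$. We claim that, for $0\le t\le t_j$,
$$|\ln x_j-2^jt|\le(2^j-1)\zeta\qquad\text{and}\qquad|\ln y_j+2^jt|\le(2^j-1)\zeta.\tag{7}$$
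The right-hand sides are at most $1$. The case $j=0$ is clear. If (7) holds for $j$ and $t\le t_{j+1}$, then
$$\max\Big\{\frac{\varepsilon_{j+1}}{x_j},\frac{\varepsilon_{j+1}}{y_j}\Big\}\le\exp\big(1+n-2^j(t_j-t)\big)\le\zeta.\tag{8}$$
By (4), $\ln x_{j+1}=\ln x_j-\ln y_j-\ln(1+\varepsilon_{j+1}/y_j)$, and symmetrically for $y_{j+1}$. This proves (7) for $j+1$.

We draw three conclusions, using the monotonicity in Lemma 5 for the last two.

- By (8), $p_{j+1}\le\zeta$ for $t\le t_{j+1}$.
- By (8) at $t=0$, we have $1-q_{j+1}\le\zeta$ for all $t\ge0$.
- By (7) at $t=t_j$, we have $1-p_{j+1}\le y_j/\varepsilon_{j+1}\le\zeta$ for all $t\ge t_j$.

Hence $\hat\rho(e^t,j)\le\zeta$ if $t\le t_{j+1}$, and $\hat\rho(e^t,j)\ge1-n\zeta$ if $t\ge t_j$. For each $t$, these two cases cover all but at most one vertex. ∎

*Proof of Theorem 9.* The conditions are necessary by monotonicity and Theorem 3.

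For sufficiency, first fix finitely many values of $r$ and $\alpha$. For large $n$, list the logarithms of the corresponding fitness values as $\tau_1>\dots>\tau_k$, and put $\tau_{k+1}=0$. The ratios $\tau_{i+1}/\tau_i$ are bounded away from $1$. Let $c_1\ge\dots\ge c_k$ be the corresponding values of $f$ or $g$. Apply Lemma 8 with
$$J_i=(1-c_i)n+\sqrt n,\qquad\sigma_j=\max\big(\{0\}\cup\{\tau_i:j<J_i\}\big).$$

If $j<J_i$, then $t_j>\tau_i$. If $j\ge J_i$, then $t_j\le\tau_{i+1}+4n2^{-J_i}$. The condition $g(\alpha)\le1-\alpha$ ensures that $4n2^{-J_i}=o(\tau_i)$, so in this case $t_j<\tau_i$ for large $n$. By Lemma 8, (★) and Section 6.1, there are looping stars with $\rho(G_n,e^{\tau_i},Z)\to c_i$ for each $i$.

Now choose countable dense sets of values of $r$ and $\alpha$ that contain all discontinuities of $f$ and $g$. A diagonal argument gives one family that converges to the required values on these sets. Monotonicity in the fitness extends the convergence to all other points. ∎
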